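\documentclass{amsart}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title[Orthogonal Invariants over Commutative Rings]{Invariants of Orthogonal Groups of Plus Type over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A50; Secondary 20G35, 14L05}
\keywords{modular invariant theory, orthogonal group, finite ring, Cartier operator}

\newcommand{\field}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ann}{Ann}
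\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\begin{abstract}
Campbell, Shank and Wehlau computed the polynomial invariants of $\mathrm{O}^+_{2m}(A)$ when $A$ is a finite field of odd order. We compute them for every commutative ring $A$ when $m\geq3$, and for every local or finite ring when $m=2$. For finite $A$ we give generators, a normal form and the relations. The ring of invariants is then always Cohen--Macaulay, and it is a complete intersection exactly when $A$ is reduced. We also show that, for odd $q$, the complete intersection property survives in mixed characteristic for the non-linear action of $\mathrm{O}^+_{2m}(\field_q)$ on Drinfeld's deformation ring.
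\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Given a group of matrices, invariant theory asks for generators and relations for the polynomials that it fixes. For the classical groups over a finite field the answers begin with Dickson's theorem on the general linear group \cite{dickson}. Carlisle and Kropholler settled the symplectic case (see \cite[\S8.3]{benson}), Chu and Jow the unitary case \cite{chujow}, and Kropholler, Mohseni Rajaei and Segal the orthogonal groups over $\field_2$ \cite{kms}. For odd $q$, Campbell, Shank and Wehlau \cite{csw} proved that the invariants of $\mathrm{O}^+_{2m}(\field_q)$ form a complete intersection with generators
$$\xi_1,\ldots,\xi_{2m-1},\,d_1,\ldots,d_m,$$
where $\xi_1$ is the quadratic form, and they gave a monomial basis. This case is also the subject of a manuscript of Chu \cite{chu}. Odd dimension in even characteristic is treated in \cite{csw2}.

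Much less is known when the field is replaced by a ring. The closest results that we know of concern $\GL_n(\Z/p^l)$, studied by Nan and Chen \cite{nanchen}, and the invariants of $\SL_2(\Z)$ modulo prime powers, studied by Deng \cite{deng}.

We extend the main theorem of \cite{csw} to commutative rings. The essential case is a local ring $(A,\mm)$ with residue field $\field_q$ of any characteristic $p$. Put
$$A_s=\{c\in A\mid p^{s-i}a^{p^i}c=0\text{ for all }a\in\mm\text{ and }0\leq i\leq s\}.$$
We show that, for $m\geq2$,
$$A[V]^{\mathrm{O}^+_{2m}(A)}=A[\xi_1]+\sum_{s\geq0}\ \sum_{\mu}A_s[\xi_1]\,\mu^{p^s},$$
where $\mu$ runs over the monomials in integral lifts of the generators above. For finite $A$ we find a normal form and all the relations, and prove that the ring is Cohen--Macaulay (Theorem~\ref{main}). The theorem of \cite{csw} is the case $A=\field_q$ with $q$ odd.

Rings that are not local are handled by Theorem~\ref{global}. As an application we find the torsion in the first cohomology of $\mathrm{O}^+_{2m}(\Z)$ with polynomial coefficients. The method also covers Sylow subgroups, other quadratic forms and other classical groups (Section~\ref{other}).

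The invariants $c\mu^{p^s}$ are easy to construct. They are modelled on the ghost map for Witt vectors, which identifies the constants for the de Rham differential modulo $p^l$ (see \cite[III.1]{ir}). The work lies in showing that there are no others, which is false for $m=1$. We differentiate along the congruence subgroup and separate the resulting terms using commutators and the Cartier operator.

For a finite local ring that is not a field, the ring of invariants is not a complete intersection. In Section~\ref{nonlinear} we give a second extension of the theorem of \cite{csw}, to a regular local ring of mixed characteristic, in which that property is retained (Theorem~\ref{drinfeld}).

Three points are left open. We do not determine minimal generating sets. Theorem~\ref{global} omits the case where $m=2$ and $2$ is not invertible. Theorem~\ref{drinfeld} is proved only for odd $q$.

\section{The Setting}\label{setting}
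All rings are commutative with identity. Fix $m\geq2$ and put $n=2m$. Let $V=A^n$ have basis $e_1,\ldots,e_m,f_1,\ldots,f_m$ and coordinates $y_1,\ldots,y_m,x_1,\ldots,x_m$. The group $\GL_n(A)$ acts on the polynomial ring $A[V]$ by $f\cdot g=f\circ g$. It also acts on $M[V]:=M\otimes_AA[V]$ for every $A$-module $M$. Let
$$\xi_1=x_1y_1+\cdots+x_my_m,\qquad G(A):=\mathrm{O}^+_{2m}(A)=\{g\in\GL_n(A)\mid \xi_1\cdot g=\xi_1\}.$$

For a quadratic form $Q$ with polar form $B(u,v)=Q(u+v)-Q(u)-Q(v)$, define
$$X_{u,w}(v):=B(w,v)u-B(u,v)w,\qquad \sigma_u(v):=v-Q(u)^{-1}B(u,v)u.$$
The reflection $\sigma_u$ is defined when $Q(u)$ is a unit. If $Q=\xi_1$ and $u,w$ are distinct orthogonal basis vectors, we call $X_{u,w}$ a \emph{root vector}. In that case $1+tX_{u,w}\in G(A)$ for all $t\in A$.

Let $k=\field_q$. The elements $1+tX_{u,w}$ generate a subgroup of $G(k)$ of index $4$ if $q$ is odd and of index $2$ if $q$ is even. This subgroup does not contain the interchange of $x_1$ and $y_1$. Together with the interchange and the diagonal isometries it generates $G(k)$ (see \cite[Chapter 11]{taylor}). Hence $G(A)\to G(k)$ is onto if $A$ is local with residue field $k$.

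For $i\geq2$ and $1\leq j\leq m$, put
$$\xi_i:=\sum_{l=1}^m\big(x_ly_l^{q^{i-1}}+x_l^{q^{i-1}}y_l\big),$$
and let $d_j$ be the homogeneous component of degree $q^{n-1}-q^{n-1-j}$ of
$$\prod\{1-\alpha\cdot x-\beta\cdot y\mid \alpha,\beta\in k^m,\ \alpha\cdot\beta=0\}.$$
These are $G(k)$-invariants with coefficients in $\field_p$. Up to sign, $d_j$ is the invariant $d_{j,m}$ of \cite{csw}. We fix homogeneous lifts to $\Z[V]$ and denote them by the same letters. A monomial in $\xi_1,\ldots,\xi_{n-1},d_1,\ldots,d_m$ is \emph{standard} if the exponent of $\xi_{n-i}$ is less than $q^i$ for $1\leq i<m$. Write $A[T,E]$ for $A[T_1,\ldots,T_{n-1},E_1,\ldots,E_m]$, and map it to $A[V]$ by $T_i\mapsto\xi_i$ and $E_j\mapsto d_j$.

\begin{thm}\label{field}
The standard monomials form a basis for $k[V]^{G(k)}$. The kernel of $k[T,E]\to k[V]^{G(k)}$ is generated by weighted homogeneous polynomials
$$\rho_i=T_{n-i}^{q^i}+\sum_{j=1}^mE_jT_{n-i-j}^{q^i}+(\text{terms of degree}>q^i\text{ in }T),\qquad 1\leq i<m.$$
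In particular $k[V]^{G(k)}$ is a complete intersection.
\end{thm}

For odd $q$ this is the main theorem of \cite{csw}, and for $q=2$ see \cite{kms}. We need it for every $q$, so we include a proof in Section~\ref{residue}.

\section{Torsion Invariants}
For an ideal $\fa$ of $A$ and $s\geq0$, let $J_s(\fa)$ be the ideal generated by the elements $p^{s-i}a^{p^i}$ with $a\in\fa$ and $0\leq i\leq s$. Then $pJ_s(\fa)\subseteq J_{s+1}(\fa)\subseteq J_s(\fa)$. We will often use the formula
\begin{equation}\label{binom}
v_p\binom{p^s}{j}=s-v_p(j)\qquad(0<j\leq p^s),
\end{equation}
where $v_p$ is the $p$-adic valuation.

\begin{lem}\label{ghost}
If $f\equiv h$ modulo $\fa$ in an $A$-algebra, then $f^{p^s}\equiv h^{p^s}$ modulo $J_s(\fa)$. In the definition of $J_s(\fa)$ it is enough to let $a$ run over a generating set of $\fa$.
\end{lem}
\begin{proof}
Let $J_s'$ be the ideal obtained from a generating set, and write $f=h+\sum a_lb_l$ with each $a_l$ in that set. In the multinomial expansion of $f^{p^s}$, every term other than $h^{p^s}$ is a multiple of some $\binom{p^s}{j}a_l^j$ with $j>0$. By \eqref{binom} it lies in $J'_s$. Taking $h=0$ gives $a^{p^i}\in J'_i$ for all $a\in\fa$, so $J_s'=J_s(\fa)$.
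\end{proof}

Now let $(A,\mm)$ be local with residue field $k=\field_q$. Write $J_s=J_s(\mm)$ and, for an $A$-module $M$, put $M_s:=\Ann_M(J_s)$. Then $M_s\subseteq M_{s+1}$ and $pM_{s+1}\subseteq M_s$. Lemma~\ref{ghost} has the following consequence.

\begin{cor}\label{new}
Let $\Gamma\leq\GL_n(A)$, and let $f\in A[V]$ be $\Gamma$-invariant modulo $\mm$. Then $cf^{p^s}$ is $\Gamma$-invariant for every $c\in M_s$.
\end{cor}

\begin{example}
If $A=\Z/p^l$ then $J_s=(p^{s+1})$, so $A_s=(p^{l-1-s})$ for $s<l$. If $A=\field_q[t]/(t^l)$ then $J_s=(t^{p^s})$, so $A_s=(t^{l-p^s})$ for $p^s\leq l$.
\end{example}

\section{Formulating the Main Theorem}\label{formulating}
In this section $(A,\mm)$ is a local ring, not necessarily Noetherian, with residue field $k=\field_q$. Until Theorem~\ref{main} the rank $n$ is arbitrary. Put $S=k[V]$ and let $K$ be its field of fractions. A matrix $X$ over $k$ acts on $K$ as the derivation along the vector field $v\mapsto Xv$. We use the same letter for a polynomial over $A$ and its image in $S$.

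Let $\Gamma\leq\GL_n(A)$, and let $Q=(Q_1,\ldots,Q_\kappa)$, with $0\leq\kappa<n$, be a list of homogeneous $\Gamma$-invariants of positive degree. Call $(\Gamma,Q)$ \emph{admissible} if there is a Lie subalgebra $\fg\subseteq\mathfrak{gl}_n(k)$ killing the $Q_i$ such that the following hold.
\begin{itemize}
\item[(H1)] Over $\overline k$, the differentials $\dd Q_1,\ldots,\dd Q_\kappa$ are linearly independent outside a closed set of codimension at least two.
\item[(H2)] The $K$-span of $[\fg,\fg]$ is the space of all derivations of $K$ that kill the $Q_i$.
\item[(H3)] For every $X\in\fg$ and every $a$ in some fixed generating set of $\mm$, the group $\Gamma$ contains an element $1+a\widetilde X$ with $\widetilde X\equiv X$ modulo $\mm$.
\end{itemize}
Let $\overline\Gamma$ be the image of $\Gamma$ in $\GL_n(k)$. The matrices $X$ with the property in (H3) are closed under addition and under conjugation by $\overline\Gamma$. Put
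$$R:=S^{\overline\Gamma},\qquad R_s:=R^{p^s}[Q],$$
where $R^{p^s}$ is the ring of $p^s$-th powers. For a multi-index $b\geq0$, we write $b<p^s$ if every entry is less than $p^s$. Choose a set $\X$ of homogeneous elements of $A[V]$ lifting a basis for a graded complement to $R_1$ in $R$.

\begin{lem}\label{key}
Suppose $(\Gamma,Q)$ is admissible.\\
(a) $R_s$ is free over $R^{p^s}$ on the $Q^b$ with $b<p^s$. The elements $Q^br^{p^s}$ with $b<p^s$ and $r\in\X$ give a basis for $R_s/R_{s+1}$.\\
(b) For every $A$-module $M$,
$$M[V]^\Gamma=M[Q]\oplus\bigoplus_{s\geq0}\ \bigoplus_{r\in\X}\ \bigoplus_{b<p^s}M_s\,Q^br^{p^s}.$$
\end{lem}

The proof is given in Section~\ref{keyproof}. By (a), the monomials in $Q$ and the polynomials $Q^br^{p^s}$ together reduce to a basis for $R$. They are therefore part of a homogeneous $A$-basis for $A[V]$.

When $A$ is finite we use the following notation. Let $L$ be the least integer with $J_L=0$. Refine the chain $A_0\subseteq\cdots\subseteq A_L=A$ to a composition series $0=I_0\subset\cdots\subset I_\ell=A$. Choose $c_j\in I_j\setminus I_{j-1}$, and let $s_j$ be the least $s$ with $I_j\subseteq A_s$. Multiplication by $c_j$ identifies $S$ with $I_j[V]/I_{j-1}[V]$.

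\begin{lem}\label{layers}
Suppose $A$ is finite and $(\Gamma,Q)$ is admissible, and put $\R=A[V]^\Gamma$.\\
(a) The image of $\R\cap I_j[V]$ in $I_j[V]/I_{j-1}[V]=S$ is $R_{s_j}$.\\
(b) If $R$ is Cohen--Macaulay, then so is $\R$.\\
(c) If $A$ is not a field, then $\R$ is not Gorenstein.
\end{lem}
\begin{proof}
A polynomial lies in $I_j[V]$ if and only if its coordinates in an $A$-basis lie in $I_j$. We have $A_s\supseteq I_j$ for $s\geq s_j$ and $A_s\subseteq I_{j-1}$ otherwise. So (a) follows from Lemma~\ref{key}.

Lift a homogeneous system of parameters for $R$ to $h_1,\ldots,h_n\in A[V]$. The $h_i^{p^L}$ lie in $\R$, and by (a) the ring $\R$ is finite over the $A$-algebra they generate. If $R$ is Cohen--Macaulay, then so is each $R_{s_j}$, by Lemma~\ref{key}(a). The $h_i^{p^L}$ then form a regular sequence on each layer of the filtration by the ideals $\R\cap I_j[V]$, and hence on $\R$. This proves (b).

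Finally, $s_1=0$ and $s_\ell=L$. The nilradical of $\R$ is the prime $\mathfrak N=\R\cap\mm[V]$, and $\R/\mathfrak N=R_L$. The ideal $\R\cap I_1[V]\cong R$ is killed by $\mathfrak N$ and has rank $p^{L(n-\kappa)}$ over $R_L$. If $A$ is not a field then $L>0$, so the socle of the Artinian ring $\R_{\mathfrak N}$ is not simple.
\end{proof}

\begin{lem}\label{orth}
Let $Q$ be a quadratic form on $A^n$ whose polar form $B$ has rank at least three modulo $\mm$. Let $\Gamma$ be a group of isometries of $Q$ containing every isometry congruent to $1$ modulo $\mm$. Then $(\Gamma,Q)$ is admissible.
\end{lem}
\begin{proof}
Condition (H1) holds because $\dd Q$ vanishes only on the radical of $B$. Let $\fg$ be the span of all $X_{u,w}$ with $u,w\in k^n$. It kills $Q$. It is a Lie algebra because $[Y,X_{u,w}]=X_{Yu,w}+X_{u,Yw}$ for $Y\in\fg$.

Choose a hyperbolic pair $e,f$ in $k^n$, and put $U=\langle e,f\rangle^\perp$. For $u,w\in U$,
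\begin{equation}\label{span}
X_{u,f}=[X_{u,f},X_{e,f}],\qquad X_{u,f}\,e=u,\qquad [X_{u,f},X_{w,e}]\,e=B(u,w)e.
\end{equation}
Since $B$ is non-zero on $U$, the space $[\fg,\fg]e$ has dimension $n-1$. This gives (H2).

If $u,w\in A^n$, $Q(u)$ is a unit and $a\in\mm$, then expanding in $a$ gives
$$\sigma_u\sigma_{u+aw}=1+a\widetilde X\quad\text{with}\quad\widetilde X\equiv Q(u)^{-1}X_{u,w}\pmod\mm.$$
So (H3) holds provided the vectors with $Q(u)\neq0$ span $k^n$. If they lay in a hyperplane, then $Q$ would vanish on a coset of it. The form $B$ would then vanish on the hyperplane and have rank at most two.
\end{proof}

We return to $n=2m$ and lift the $\rho_i$ to $A[T,E]$. For finite $A$, let $\W\subseteq A[T,E]$ be the $A[T_1]$-span of the elements $c\nu^{p^s}$, where $s\geq0$, $c\in A_s$ and $\nu$ is a monomial. This is a subalgebra.

\begin{thm}\label{main}
Let $m\geq2$ and let $A$ be a local ring with residue field $\field_q$.

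(a) $A[V]^{G(A)}$ is spanned over $A[\xi_1]$ by $1$ and the elements $c\mu^{p^s}$, where $s\geq0$, $c\in A_s$ and $\mu$ is a standard monomial.

\noindent Suppose in addition that $A$ is finite.

(b) Every invariant is uniquely a linear combination of the elements
$$c_j\,\xi_1^b\,\mu^{p^{s_j}}\qquad(1\leq j\leq\ell,\ b\geq0,\ \mu\text{ standard and not involving }\xi_1),$$
with coefficients in a fixed set of representatives for $A/\mm$ containing $0$.

(c) The map $\W\to A[V]^{G(A)}$ is onto. Its kernel is spanned over $A[T_1]$ by the elements $c(\nu\rho_i)^{p^s}$, where $s\geq0$, $c\in A_s$, $\nu$ is a monomial and $1\leq i<m$.

(d) $A[V]^{G(A)}$ is Cohen--Macaulay. It is a complete intersection if $A$ is a field, and otherwise it is not Gorenstein.
\end{thm}
\begin{proof}
By Lemma~\ref{orth} the pair $(G(A),\xi_1)$ is admissible, and $R=S^{G(k)}$. By Theorem~\ref{field} we may choose $\X$ to consist of standard monomials. Then (a) follows from Corollary~\ref{new} and Lemma~\ref{key}(b).

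By Lemma~\ref{key}(a), the $\xi_1^b\mu^{p^s}$, with $b$ and $\mu$ as in (b), form a basis for $R_s$. So (b) and (d) follow from Lemma~\ref{layers} and Theorem~\ref{field}.

Surjectivity in (c) follows from (a). Consider a term in the multinomial expansion of $c(\nu\rho_i)^{p^s}$, and let $p^t$ be the largest power of $p$ dividing all of its multiplicities. Its monomial is a $p^t$-th power, and by \eqref{binom} its coefficient lies in $p^{s-t}A_s\subseteq A_t$. Thus $c(\nu\rho_i)^{p^s}\in\W$. It maps to zero by Lemma~\ref{ghost}, because $\rho_i$ maps into $\mm[V]$.

Conversely, let $w\in\W\cap I_j[T,E]$ map to zero, and put $s=s_j$. Modulo $I_{j-1}$ we have $w=c_j\overline w$, where $\overline w\in k[T,E]^{p^s}[T_1]$ maps to zero in $R_s$. By Lemma~\ref{key}(a) and Theorem~\ref{field}, $\overline w$ is a $k[T_1]$-linear combination of the $(\nu\rho_i)^{p^s}$. Subtracting $c_j$ times a lift of this combination moves $w$ into $I_{j-1}[T,E]$. Induction on $j$ completes the proof.
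\end{proof}

\begin{remark}
For finite $A$, a finite set of algebra generators consists of $\xi_1$, the $p^L$-th powers of the $\xi_i$ and $d_j$, and the $c_j\mu^{p^{s_j}}$ in which every exponent of $\mu$ is less than $p^{L-s_j}$. A finite ring is a product of local rings, and the group and its invariants decompose accordingly. So the theorem covers all finite rings.
\end{remark}

\begin{remark}
The theorem fails for $m=1$. Let $p$ be odd, let $\zeta$ be a primitive $p$-th root of unity, and put $\pi=\zeta-1$ and $A=\Z[\zeta]/(\pi^{p+1})$. Every element of $1+\mm$ has the form $\zeta^j(1+\pi^2b)$, so its $p$-th power is $1$. Hence $x_1^{p(p-1)}+y_1^{p(p-1)}$ is invariant. But $J_1=(\pi^p)\neq0$, so part (a) would force every invariant of degree less than $p^2$ to reduce to a polynomial in $\xi_1$.
\end{remark}

\section{Other Rings and Other Groups}\label{other}
\subsection*{Arbitrary rings}
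Let $A$ be any ring and $M$ an $A$-module. An element of $M[V]$ is $G(A)$-invariant if and only if its image in $M_\mm[V]$ is invariant for every maximal ideal $\mm$. The next theorem therefore determines all the invariants.

\begin{thm}\label{global}
Suppose $m\geq3$, or $m=2$ and $2$ is invertible in $A$. Let $\mm$ be a maximal ideal and put $k=A/\mm$.

(a) If $k$ is infinite, then $M_\mm[V]^{G(A)}=M_\mm[\xi_1]$. This part holds for all $m\geq2$ and all $A$.

(b) If $k=\field_q$, then $M_\mm[V]^{G(A)}$ is given by Lemma~\ref{key}(b) with $Q=\xi_1$ and $R=R(\mm):=k[V]^{G(A)}$. Either $R(\mm)=k[V]^{G(k)}$, or $q$ is odd and $R(\mm)=k[V]^{G(k)}\oplus k[V]^{G(k)}\theta$. Here $\theta$ is the product of the equations of the hyperplanes of those reflections in $G(k)$ that do not lift to $G(A)$.

(c) Suppose $A$ is Noetherian. For each $\mm$ of finite index choose $\X(\mm)\subset A[V]$ as in Section~\ref{formulating}, and let $p$ denote the characteristic of $A/\mm$. Then
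$$M[V]^{G(A)}=M[\xi_1]\oplus\bigoplus_{|A/\mm|<\infty}\ \bigoplus_{s\geq0}\ \bigoplus_{r\in\X(\mm)}\ \bigoplus_{b<p^s}\Ann_M(J_s(\mm))\,\xi_1^br^{p^s}.$$
\end{thm}
\begin{proof}
Call a homogeneous invariant \emph{normalised} if no power of $x_1y_1$ occurs in it. Any homogeneous invariant can be normalised by subtracting a multiple of a power of $\xi_1$.

(a) Since $k$ is infinite, an invariant in $k[V]$ is fixed by $1+tX$ for all root vectors $X$ and all $t\in\overline k$. These elements generate the identity component of $G(\overline k)$, which is transitive on each quadric $\xi_1=c\neq0$. Hence $k[V]^{G(A)}=k[\xi_1]$. Now let $N\subseteq M_\mm$ be generated by the coefficients of a normalised invariant. Any linear map $N\to k$ takes it to a normalised invariant over $k$, which is zero. So $N=\mm N$, and $N=0$ by Nakayama's lemma.

(b) We show that the image of $G(A)$ in $\GL_n(A_\mm)$, together with $\xi_1$, is admissible. Put $H_i=X_{e_i,f_i}$. Let $\fg$ be the Lie algebra spanned by the root vectors and the $H_i\pm H_j$ with $i\neq j$. Condition (H3), for $a\in\mm\subset A$, holds for the scalar multiples of the root vectors. Conjugating $X_{e_1,f_2}$ by $1+X_{e_2,f_1}$ gives $X_{e_1,f_2}-X_{e_2,f_1}+H_2-H_1$. By symmetry, (H3) holds for all of $\fg$. Each root vector is an eigenvector of some $H_i\pm H_j$ with eigenvalue $\pm2$, and, if $m\geq3$, of another with eigenvalue $\pm1$. So it lies in $[\fg,\fg]$, and (H2) follows from the last two formulae in \eqref{span}. Condition (H1) is as before.

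By Section~\ref{setting}, the image of $G(A)$ in $G(k)$ is everything unless $q$ is odd and the image is the kernel of a character $\chi$ of order two. In that case $R(\mm)$ is the sum of $k[V]^{G(k)}$ and the semi-invariants of weight $\chi$. These vanish on the hyperplane of every reflection $\sigma$ with $\chi(\sigma)=-1$, so they are divisible by $\theta$. Moreover $\theta$ is a semi-invariant. A reflection multiplies it by $-1$ or $1$ according as its hyperplane is or is not a factor. Reflections generate $G(k)$, so $\theta$ has weight $\chi$.

(c) The right-hand side consists of invariants by Lemma~\ref{ghost}, and localising shows that the sum is direct. Let $N\subseteq M$ be generated by the coefficients of a normalised invariant. By (a) and (b), each $N_\mm$ is zero or is killed by some $J_s(\mm)$, an ideal with radical $\mm$. So $N$ has finite length and is the direct sum of the $N_\mm$. Now apply (b) to each summand.
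\end{proof}

\begin{cor}
For $m\geq3$, the torsion subgroup of $H^1(G(\Z),\Z[V]_d)$ is
$$\bigoplus_p\bigoplus_{s\geq0}(\Z/p^{s+1})^{h(p,s,d)},$$
where $h(p,s,d)$ is the dimension of $R(p)^{p^s}[\xi_1]/R(p)^{p^{s+1}}[\xi_1]$ in degree $d$.
\end{cor}
\begin{proof}
The torsion subgroup is the cokernel of $\Q[V]_d^{G(\Z)}\to(\Q/\Z)[V]_d^{G(\Z)}$. Apply Theorem~\ref{global}(c), noting that $J_s(p\Z)=p^{s+1}\Z$.
\end{proof}

For $d=6$, for example, the contributions come from $\xi_2^2$ at $p=2$, from $\xi_1\xi_2$ at $p=3$ and from $\xi_2$ at $p=5$. The group is $\Z/60$.

\subsection*{Sylow subgroups and other forms}
\begin{cor}
Let $A$ be a finite local ring with residue field $\field_q$.

(a) Suppose $q$ is odd, and let $P$ be the preimage in $G(A)$ of the triangular Sylow $p$-subgroup of $G(\field_q)$ used in \cite{csw}. Then $P$ is a Sylow $p$-subgroup and $A[V]^P$ is Cohen--Macaulay. It is spanned over $A[\xi_1]$ by the $c\mu^{p^s}$, where $c\in A_s$ and $\mu$ is a monomial in $\xi_1,\ldots,\xi_{n-2}$ and lifts of the orbit products of the variables over $\field_q$.

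(b) Let $Q$ be a quadratic form of rank at least three over $A$ with non-degenerate polar form. Then $A[V]^{\mathrm{O}(Q)}$ is Cohen--Macaulay.
\end{cor}
\begin{proof}
In both cases Lemmas~\ref{key}--\ref{orth} reduce the claims about invariants to the residue field. For (a), the kernel of $G(A)\to G(\field_q)$ is a $p$-group, and the result over $\field_q$ is in \cite[\S5]{csw}. For (b), the orthogonal group scheme is smooth, so $\overline\Gamma$ is the full orthogonal group of $Q$ over $\field_q$. This is the pointwise stabiliser of the second summand in the orthogonal group of $Q\perp-Q$, a form of plus type. The Cohen--Macaulay property passes to pointwise stabilisers by a theorem of Kemper \cite{kemper02}, so Theorem~\ref{field} applies.
\end{proof}

\begin{remark}
For $\SL_n(A)$ and $\GL_n(A)$ with $n\geq3$, and for $\mathrm{Sp}_n(A)$ with $q$ odd, the empty list $Q$ is admissible. Indeed $\mathfrak{sl}_n$ and $\mathfrak{sp}_n$ are then perfect, map each non-zero vector onto $k^n$, and are spanned by the directions of one-parameter groups of transvections. So Lemma~\ref{key} also extends the theorems of Dickson and of Carlisle and Kropholler to local rings in these cases.
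\end{remark}

\section{The Invariants over the Residue Field}\label{residue}
We prove Theorem~\ref{field}. Write $G=G(k)$ and $R=k[V]^G$. As in \cite{csw}, we approximate $R$ by an associated graded algebra, and the leading relations below appear there.

For homogeneous $f$, let $\init(f)$ be its component of lowest degree in $x_1,\ldots,x_m$. The algebra $\init(R)$ spanned by these initial forms has the same Hilbert series as $R$. Define the Dickson invariants $D_j$ by
$$\prod_{\beta\in k^m}(t-\beta\cdot y)=\sum_{j=0}^mD_jt^{q^{m-j}}.$$
Each $\beta\neq0$ is orthogonal to $q^{m-1}$ vectors $\alpha$. Hence
$$\init(d_j)=D_j^{q^{m-1}},\qquad\init(\xi_i)=\eta_i:=\sum_lx_ly_l^{q^{i-1}}.$$
From $\sum_jD_jy_l^{q^{m-j}}=0$ we get $\sum_jD_j^{q^{m-1-i}}\eta_{n-i-j}=0$ for $1\leq i<m$. Raising to the power $q^i$ shows that the initial forms satisfy
$$\overline\rho_i:=T_{n-i}^{q^i}+\sum_{j=1}^mE_jT_{n-i-j}^{q^i}.$$

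Put $C=k[T,E]/(\overline\rho_1,\ldots,\overline\rho_{m-1})$. The standard monomials form a basis for $C$, so $C$ is free of rank $q^{m(m-1)/2}$ over $C_0=k[T_1,\ldots,T_m,E]$. Every element of $C$ has a $q$-power power in $C_0$, so $C$ has a single minimal prime. Consider the point where $T_m=1$ and all other coordinates vanish. There $\partial\overline\rho_i/\partial E_j$ is $1$ if $i+j=m$ and $0$ otherwise, so the point is smooth. Since $C$ is Cohen--Macaulay, it is a domain. The elements $\eta_1,\ldots,\eta_m$ are independent linear forms in $x$ over $k(y)$, so $C\to\init(R)$ is injective on $C_0$. It is therefore injective, and we regard $C$ as a subring of $\init(R)$.

Next we compare Hilbert series at $t=1$. For any finite linear group $\Gamma$ over $k$, write
$$HS(k[V]^\Gamma,t)=\frac{1}{|\Gamma|(1-t)^n}\Big(1+\frac{\delta(\Gamma)}2(1-t)+\cdots\Big).$$
Benson and Crawley-Boevey \cite{bcb} proved that $\delta(\Gamma)=\sum_U\delta(\Gamma_U)$, where $U$ runs over the hyperplanes and $\Gamma_U$ is the pointwise stabiliser (see also \cite[\S3.13]{benson}). The non-identity elements of $G$ fixing a hyperplane are the $\sigma_u$, one for each of the $q^{n-1}-q^{m-1}$ non-singular lines. Each has polynomial invariants of degrees $1,\ldots,1,2$ and so contributes $1$. Thus $\delta(G)=q^{n-1}-q^{m-1}$.

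For the complete intersection $C$, the leading coefficient is
$$\frac{q^{m(m-1)/2}}{\prod_{j=1}^m(q^{j-1}+1)(q^{n-1}-q^{n-1-j})}=\frac1{2q^{m(m-1)}(q^m-1)\prod_{j=1}^{m-1}(q^{2j}-1)}=\frac1{|G|}.$$
The number playing the role of $\delta$ is the sum of $(\deg-1)$ over the generators minus the same sum over the relations, namely
$$\sum_{i=1}^{n-1}q^{i-1}+\sum_{j=1}^m(q^{n-1}-q^{n-1-j}-1)-\sum_{i=1}^{m-1}(q^{n-1}+q^i-1)=q^{n-1}-q^{m-1}.$$
So $HS(R,t)-HS(C,t)$ has a pole of order at most $n-2$ at $t=1$.

Let $f\in\init(R)$ be homogeneous. The cyclic module $(C+Cf)/C$ then has dimension at most $n-2$, so it is killed by a regular sequence $u,v$ of $C$. From $v(uf)=u(vf)$ we get $uf\in uC$, and hence $f\in C$. Thus $\init(R)=C$, and the standard monomials form a basis for $R$.

Every term of $\overline\rho_i(\xi,d)$ has degree greater than $q^i$ in $x$. So it is a combination of standard monomials with more than $q^i$ factors $\xi_l$, and this gives $\rho_i$. In each weighted degree, descending induction on the degree in $T$ shows that the standard monomials span $k[T,E]/(\rho_1,\ldots,\rho_{m-1})$. Hence there are no further relations. \qed

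\section{Proof of Lemma \ref{key}}\label{keyproof}
\subsection*{Proof of Part (a)}
By (H1) the $\dd Q_i$ are linearly independent over $K$. So the $Q^b$ with $b<p$ are linearly independent over $K^p$, and
$$K^p(Q)=\{f\in K\mid \dd f\wedge\dd Q_1\wedge\cdots\wedge\dd Q_\kappa=0\}.$$
By induction the $Q^b$ with $b<p^s$ are linearly independent over $K^{p^s}$. Hence
$$R_s=\bigoplus_{b<p^s}Q^bR^{p^s}\quad\text{and}\quad R_{s+1}=\bigoplus_{b<p^s}Q^bR_1^{p^s},$$
which proves (a). \qed

\medskip
We also need the following standard observation (compare \cite{skryabin}). The ring $S^p[Q]$ is isomorphic to $S[t_1,\ldots,t_\kappa]/(t_i^p-Q_i)$. This is a complete intersection, and by (H1) it is regular in codimension one, so it is normal. Thus $S\cap K^p(Q)=\bigoplus_{b<p}Q^bS^p$. Taking $\overline\Gamma$-invariants gives
\begin{equation}\label{constants}
R\cap K^p(Q)=R_1.
\end{equation}

\begin{lem}\label{indep}
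The maps $\fg\to S$ given by
$$X\mapsto Q^b\big(r^{p^j-1}Xr\big)^{p^l}\qquad(r\in\X,\ \ j,l\geq0,\ \ b<p^{j+l})$$
are linearly independent over $k$.
\end{lem}
\begin{proof}
Take a linear relation. We first show that the coefficients with $l=0$ vanish. The sum of those terms is $\omega(X)$, where
$$\omega=\sum\lambda_{j,b,r}\,Q^br^{p^j-1}\dd r.$$
The other terms lie in $S^p[Q]$, so $\omega(X)$ is killed by $\fg$. The forms $r^{p^j-1}\dd r$ are closed and $\fg$ kills the $Q_i$. Hence, for derivations $X,Y$ from $\fg$,
$$\omega([X,Y])=X\omega(Y)-Y\omega(X)=0.$$
By (H2), $\omega$ is a $K$-linear combination of the $\dd Q_i$.

Suppose $\lambda_{j_0,b_0,r}\neq0$ for some $r$, with $j_0$ as large as possible. Writing $\dlog Q=\dlog Q_1\wedge\cdots\wedge\dlog Q_\kappa$, we have
\begin{equation}\label{cartier}
\sum\lambda_{j,b,r}\,Q^{b-b_0}r^{p^j}\dlog r\wedge\dlog Q=0.
\end{equation}
The Cartier operator \cite[Theorem 7.2]{katz} is an additive map defined on closed forms over $K$. It kills exact forms and sends $f^p\dlog u_0\wedge\cdots\wedge\dlog u_\kappa$ to $f\dlog u_0\wedge\cdots\wedge\dlog u_\kappa$. A form $u_0^{\alpha_0}\cdots u_\kappa^{\alpha_\kappa}\dlog u_0\wedge\cdots\wedge\dlog u_\kappa$ is closed, and it is exact unless $p$ divides every $\alpha_i$.

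Apply the operator $j_0$ times to \eqref{cartier}. The terms with $j<j_0$ are killed. So are those with $j=j_0$ and $b\neq b_0$, since then $b,b_0<p^{j_0}$. What remains is
$$\dd\Big(\sum_r\lambda_{j_0,b_0,r}^{1/p^{j_0}}\,r\Big)\wedge\dlog Q=0.$$
By \eqref{constants} the sum in brackets lies in $R_1$, contrary to the choice of $\X$.

So every term of the relation has $l\geq1$. Write $b=b'+pb''$ with $b'<p$. The $Q^{b'}$ are independent over $K^p$, so the terms with a given $b'$ sum to zero. Dividing by $Q^{b'}$ and taking $p$-th roots gives a relation of the same kind, with $(b,l)$ replaced by $(b'',l-1)$. Induction on the largest $l$ finishes the proof.
\end{proof}

\subsection*{Proof of Part (b)}
The right-hand side consists of invariants by Corollary~\ref{new}, and the sum is direct by (a). Let $f\in M[V]^\Gamma$ be homogeneous of degree $d$. Choose $F_1,F_2,\ldots\in A[V]_d$ lifting a basis for $S_d/R_d$. After subtracting an element of $M[Q]$, we can write
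$$f=\sum_i\gamma_iF_i+\sum_{s,b,r}c_{s,b,r}\,Q^br^{p^s}\qquad(\gamma_i,\,c_{s,b,r}\in M),$$
where both sums are finite and $b<p^s$. We must show that $\gamma_i=0$ and $J_sc_{s,b,r}=0$.

Choose a finite set $\Sigma\subseteq\Gamma$ mapping onto $\overline\Gamma$. Let $\fa$ be generated by finitely many of the generators of $\mm$ in (H3). Take it large enough that $r\cdot g\equiv r$ modulo $\fa$ for all $g\in\Sigma$ and all $r$ occurring in $f$. By Lemma~\ref{ghost}, the module
$$N:=\sum_iA\gamma_i+\sum_{s,b,r}J_s(\fa)\,c_{s,b,r}$$
is finitely generated. Since $\fa$ can be made to contain any given element of $\mm$, it is enough to prove that $N=0$. By Nakayama's lemma, we need only show that every $A$-linear map $\phi:N\to k$ is zero. Extend $\phi$ coefficientwise to $N[V]\to S$.

Let $a$ be one of the chosen generators of $\fa$, let $X\in\fg$, and take $g=1+a\widetilde X$ as in (H3). Then $\gamma_i(F_i\cdot g-F_i)$ has coefficients in $\mm N$. Also $r\cdot g=r+ah$ with $h\equiv Xr$ modulo $\mm$, so
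$$r^{p^s}\cdot g-r^{p^s}=\sum_{j=1}^{p^s}\binom{p^s}ja^jr^{p^s-j}h^j.$$
By \eqref{binom}, the terms in which $j$ is not a power of $p$ have coefficients in $aJ_s(\fa)$. For $j=p^l$ we have $\binom{p^s}{p^l}=p^{s-l}\binom{p^s-1}{p^l-1}$, and the last factor is $1$ modulo $p$. Applying $\phi$ to $f\cdot g-f=0$ therefore gives
$$\sum_{s,b,r}\ \sum_{l=0}^s\phi\big(p^{s-l}a^{p^l}c_{s,b,r}\big)\,Q^b\big(r^{p^{s-l}-1}Xr\big)^{p^l}=0\qquad\text{for all }X\in\fg.$$
By Lemma~\ref{indep} all the coefficients vanish. So $\phi$ kills every $J_s(\fa)c_{s,b,r}$.

Now take $g\in\Sigma$. By Lemma~\ref{ghost}, $r^{p^s}\cdot g-r^{p^s}$ has coefficients in $J_s(\fa)$. Applying $\phi$ to $f\cdot g-f=0$ shows that $g$ fixes $\sum\phi(\gamma_i)F_i\in S$. This polynomial therefore lies in $R$, so every $\phi(\gamma_i)$ is zero. Thus $\phi=0$. \qed

\section{A Non-linear Lift}\label{nonlinear}
In this section $q$ is odd, $k=\field_q$, $V=k^n$, $G=G(k)$ and $S=\overline k[V]$. Let $\OO$ be the ring of integers of a local field with residue field $k$ and uniformiser $\pi$. Let $\breve\OO$ be the completion of its maximal unramified extension, and write $\hat a\in\OO$ for the Teichm\"uller lift of $a\in k$.

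Let $(\D,\nn)$ be the deformation ring of the one-dimensional formal $\OO$-module of height $n$ over $\overline k$, with level $\pi$ structure. We use the following facts from Drinfeld \cite[\S4]{drinfeld}.
\begin{itemize}
\item $\D$ is a complete regular local $\breve\OO$-algebra of dimension $n$ with residue field $\overline k$.
\item It carries a formal $\OO$-module $F$ and an $\OO$-linear map $\lambda\mapsto z_\lambda$ from $V^*$ to $(\nn,+_F)$. This map takes a basis to a regular system of parameters, and $[\pi]_F(t)$ is a unit multiple of $\prod_\lambda(t-z_\lambda)$.
\item $\GL_n(k)$ acts on $\D$ by $\breve\OO$-algebra automorphisms that fix $F$ and satisfy $z_\lambda\cdot g=z_{\lambda\cdot g}$.
\end{itemize}
We choose the coordinate on $F$ so that the $(q-1)$-th roots of unity act linearly; then $z_{a\lambda}=\hat az_\lambda$. It follows that $\gr\D=S$ equivariantly, and that $\pi$ is a unit multiple of $\prod_{\lambda\neq0}z_\lambda$. If $\OO=k[[\pi]]$, then $F$ is additive and $\D=\overline k[[V]]$ with its linear action. So in equal characteristic the next theorem is the completion of Theorem~\ref{field}. Regular quotients of such rings are studied in \cite{km,ky}.

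\begin{thm}\label{drinfeld}
Every homogeneous element of $S^G$ is the leading form of an element of $\D^G$. The ring $\D^G$ is a complete intersection: it is a quotient of
$$\breve\OO[[T_1,\ldots,T_{n-1},E_1,\ldots,E_m]]$$
by $m$ elements, $m-1$ of which have leading forms $\rho_1,\ldots,\rho_{m-1}$.
\end{thm}

Let $Z<G$ be the root subgroup given by $y_1\mapsto y_1+cx_2$ and $y_2\mapsto y_2-cx_1$ for $c\in k$. We first prove the lifting statement for $Z$, and then show that $Z$ detects all obstructions.

\begin{lem}\label{root}
Every homogeneous element of $S^Z$ is the leading form of an element of $\D^Z$.
\end{lem}
\begin{proof}
By the two-dimensional case of Bonnaf\'e and Kemper \cite{bk}, $S^Z$ is generated by the variables other than $y_1,y_2$, the orbit products of $y_1$ and $y_2$, and $x_1y_1+x_2y_2$. All but the last lift to products of the $z_\lambda$. For $a,b\in k$ put $u_a=z_{y_1+ax_2}$ and $w_b=z_{y_2+bx_1}$. In the field of fractions of $\D$, define
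$$U_a=\frac{u_a^{q-1}}{\prod_{a'\neq a}(u_a-u_{a'})},\qquad W_b=\frac{w_b^{q-1}}{\prod_{b'\neq b}(w_b-w_{b'})},\qquad\Xi=z_{x_1}z_{x_2}\sum_{a,b}\widehat{a+b}\;U_aW_b.$$
The group $Z$ acts by $(a,b)\mapsto(a+c,b-c)$, so it fixes $\Xi$.

The sum $\sum_au_a^jU_a$ is the complete symmetric polynomial of degree $j$ in the $u_a$. Also $\hat az_{x_2}$ is the value at $t=u_a$ of the power series $t-_Fu_0$, which is congruent to $t-u_0$ modulo $(\nn,t)^2$. Hence
$$\mu_i:=\sum_a(\hat az_{x_2})^iU_a\in\nn^i,\qquad\mu_0=1,\qquad\mu_1\equiv\sum_au_a-u_0\equiv-z_{y_1}\pmod{\nn^2}.$$
The same holds for $\nu_j:=\sum_b(\hat bz_{x_1})^jW_b$, with $\nu_1\equiv-z_{y_2}$. By interpolation, $\widehat{a+b}=\hat a+\hat b+\pi\sum_{i,j<q}\gamma_{ij}\hat a^i\hat b^j$ for some $\gamma_{ij}\in\OO$. Therefore
$$\Xi=z_{x_1}\mu_1+z_{x_2}\nu_1+z_{x_1}z_{x_2}\sum_{i,j<q}\gamma_{ij}\frac{\pi}{z_{x_2}^iz_{x_1}^j}\,\mu_i\nu_j.$$
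Since $\pi\in(z_{x_1}z_{x_2})^{q-1}\nn$, the last summand lies in $\nn^3$. So $\Xi\in\D^Z$, and its leading form is $-(x_1y_1+x_2y_2)$.
\end{proof}

\begin{lem}\label{detect}
The restriction map $H^1(G,S)\to H^1(Z,S)$ is injective.
\end{lem}
\begin{proof}
We use two observations from Kemper's method \cite{kemper99}. Let $\Gamma\leq G$, and let $\zeta\in H^1(\Gamma,S)$ be the class of a homogeneous cocycle $\alpha$.

(i) If $\zeta$ restricts to zero on the stabiliser $\Gamma_v$ of a point $v$, then its annihilator in $S^\Gamma$ contains the transfer of $S^{\Gamma_v}$. This ideal does not vanish at $v$.

(ii) Suppose $a_1,a_2\in S^\Gamma$ are coprime in $S$ and $a_i\alpha=\partial b_i$. If the invariant $a_1b_2-a_2b_1$ equals $a_1c_2-a_2c_1$ with $c_i\in S^\Gamma$, then $a_1$ divides $b_1-c_1$. So $\alpha=\partial((b_1-c_1)/a_1)$ and $\zeta=0$.

Outside a set of codimension three, the stabiliser in $G$ of a point is the pointwise stabiliser $\Gamma$ of $U^\perp$, for some $U\subseteq V$ with $\dim U\leq2$. If $\dim U\leq1$ or $U$ is non-degenerate, then $p\nmid|\Gamma|$. If $U$ is a totally singular plane, then $\Gamma$ is conjugate to $Z$.

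Otherwise $\Gamma$ is the stabiliser of a singular vector for a ternary form $xy+cz^2$, and $|\Gamma|=2q$. We claim that $H^1(\Gamma,S)=0$. The invariants $x$, $xy+cz^2$ and the orbit product of $y$, together with the remaining variables, form a system of parameters with degree product $2q$. So $S^\Gamma$ is a polynomial ring \cite[Theorem 3.7.5]{dk}, and $S$ is free over it. Points outside $U^\perp$ have stabilisers of order at most two in $\Gamma$. By (i), any non-zero homogeneous class is killed by coprime invariants $a_1,a_2$. By freeness $(a_1,a_2)S\cap S^\Gamma=(a_1,a_2)S^\Gamma$, and (ii) proves the claim.

Now suppose a non-zero homogeneous $\zeta\in H^1(G,S)$ restricts to zero on $Z$. By (i) its annihilator has height at least three. As $S^G$ is Cohen--Macaulay, the annihilator contains a regular sequence $a_1,a_2,a_3$. The invariants $u_{ij}=a_ib_j-a_jb_i$ satisfy $a_3u_{12}=a_2u_{13}-a_1u_{23}$. So $u_{12}\in(a_1,a_2)S^G$, and (ii) gives a contradiction.
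\end{proof}

\begin{proof}[Proof of Theorem~\ref{drinfeld}]
Suppose $f\in\D$ is $G$-invariant modulo $\nn^j$. Then $g\mapsto f\cdot g-f$ is a cocycle with values in $\nn^j/\nn^{j+1}=S_j$. Repeated use of Lemma~\ref{root} gives $f'\in\D^Z$ with $f-f'\in\nn^j$, so the cocycle is a coboundary on $Z$. By Lemma~\ref{detect} it is a coboundary on $G$. Hence $f$ can be changed by an element of $\nn^j$ to become invariant modulo $\nn^{j+1}$. Since $\D$ is complete, the first assertion follows. Thus $\gr(\D^G)=S^G$ for the induced filtration.

Map $P=\breve\OO[[T,E]]$ to $\D^G$ by sending $T_i$ and $E_j$ to invariant lifts of $\xi_i$ and $d_j$. Filter $P$ by giving $T_i$, $E_j$ and $\pi$ the weights $\deg\xi_i$, $\deg d_j$ and $q^n-1$. By Theorem~\ref{field}, the map $\gr P=\overline k[\Pi,T,E]\to S^G$ is onto. Its kernel is generated by the $\rho_i$ and one element expressing $\Pi$ in terms of $T$ and $E$. By completeness, $P\to\D^G$ is onto and its kernel is generated by lifts of these $m$ elements. Since $\dim P-\dim\D^G=m$, the ring $\D^G$ is a complete intersection.
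\end{proof}

\end{document}
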